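# A short proof of the Balmer–Gallauer theorem on the spectrum of Artin motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer and Gallauer determined the prime tensor ideals of geometric Artin motives and, more generally, of permutation modules over any profinite group. We give a short proof that uses only bounded complexes and does not assume the finite-group case. We also reprove their description of the spectrum over a finite field, and its stratification, without assuming the corresponding results for finite groups.

## 1. Statements and previous work

Let $G$ be a profinite group and $k$ a field. Let $\mathcal K(G)$ be the bounded homotopy category of direct summands of the modules $kX$, for $X$ a finite continuous $G$-set. It is the compact part of the localizing subcategory $\mathcal T(G)$ that it generates in the homotopy category of discrete $kG$-modules. If $G$ is the absolute Galois group of a field $\mathbb F$, these are the categories $\mathrm{DAM}^{\mathrm{gm}}(\mathbb F;k)\subset\mathrm{DAM}(\mathbb F;k)$ of Artin motives [Voe00, BG23b].

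Suppose $\operatorname{char}k=p>0$. For a closed pro-$p$-subgroup $H\le G$, put $W_H=N_G(H)/H$. The modular fixed-point functor $\Psi^H$, recalled in §2, gives a tensor-triangulated (tt) functor
$$F_H\colon \mathcal K(G)\xrightarrow{\Psi^H}\mathcal K(W_H)\longrightarrow D^b(kW_H).$$
Its target is the bounded derived category of finite-dimensional discrete modules. A *pair* $(H,\mathfrak q)$ consists of such a subgroup $H$ and a prime $\mathfrak q$ of $D^b(kW_H)$. Put $\mathcal P(H,\mathfrak q)=F_H^{-1}(\mathfrak q)$.

The main theorem of [BG25b] is the following.

**Theorem A.** *If $\operatorname{char}k=0$, the only prime of $\mathcal K(G)$ is zero. If $\operatorname{char}k=p>0$, every prime of $\mathcal K(G)$ is $\mathcal P(H,\mathfrak q)$ for a pair $(H,\mathfrak q)$ that is unique up to $G$-conjugation.*

The primes of $D^b(kW)$ correspond naturally to the homogeneous primes of $H^*(W;k)$, by [BCR97] and, for profinite $W$, [Gal19, Proposition 6.5]. The statement in [BG25b] uses this dictionary to name $\mathfrak q$. Our proof of Theorem A does not otherwise need it.

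The other two theorems in the introduction of [BG25b] concern a finite field $\mathbb F$, that is, $G=\hat{\mathbb Z}$.

**Theorem B.** *In characteristic $p$, the points of $\operatorname{Spc}\mathcal K(\hat{\mathbb Z})$ are closed points $\mathfrak m_n$ ($0\le n\le\infty$) and points $\mathfrak p_n$ ($0<n<\infty$) with closure $\{\mathfrak m_{n-1},\mathfrak p_n,\mathfrak m_n\}$. A specialization-closed subset is closed exactly when it is finite or contains $\mathfrak m_\infty$. It is Thomason exactly when it omits $\mathfrak m_\infty$ or is cofinite. Thus the space is the Alexandroff extension of an infinite zigzag, and there are continuum many thick tensor ideals.*

**Theorem C.** *For every field $k$, the category $\mathcal T(\hat{\mathbb Z})$ is stratified: its spectrum is weakly noetherian, and support gives a bijection between localizing tensor ideals and subsets of the spectrum. Moreover, every smashing ideal is generated by compact objects.*

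### Previous proofs

In [BG25b], Theorem A is obtained as a limit of the finite-group theorem of [BG25a, Part I]. The main ingredient of that theorem is the joint conservativity of the functors $\mathcal T(G)\to K(\operatorname{Inj}kW_H)$ on unbounded complexes. The development there also uses separable extensions and the finite permutation resolution theorem [BG23a]. The general criterion of [BCHS24] deduces surjectivity on spectra from conservativity, but still needs conservativity as input.

The proofs of Theorems B and C in [BG25b] use the spectrum for finite cyclic groups and stratification for finite groups. Recent work such as [BG26, Xu26] builds on these results. I know of no independent proof of Theorem A.

### What is new

The statements are due to Balmer and Gallauer. The contribution here is the proof, and chiefly two steps.

* **Existence (§3.1).** Given a prime $\mathcal P$, take $H$ minimal such that the Koszul complex of $G/H$ lies in $\mathcal P$. Lifting one homotopy and counting degrees shows that $\mathcal P$ comes from $F_H$. This replaces the conservativity theorem.
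* **Uniqueness (§3.2).** One explicit induced complex recovers $\mathfrak q$ from $\mathcal P(H,\mathfrak q)$.

The proof of Theorem A is complete in §§2–3. It uses no unbounded complexes, descent or group cohomology. Its only input from tt-geometry is the elementary fact that an ideal disjoint from a tensor-multiplicative set of objects lies in a prime disjoint from that set [Bal05, Lemma 2.2].

Sections 4 and 5 prove Theorems B and C, using general results stated there.

## 2. Tools

Unless stated otherwise, $\operatorname{char}k=p>0$. Complexes are graded homologically, and $y_{\ge n}$ is the brutal truncation, a quotient of $y$. "Ideal" means thick tensor ideal. An object of $\mathcal K(G)$ is zero when it is contractible.

### Modular fixed points

A $G$-map $kX\to kY$ is a $G$-invariant matrix. Put $\Psi^H(kX)=k(X^H)$, and send a matrix to its submatrix indexed by fixed points. This respects composition, because nontrivial $H$-orbits have size divisible by $p$. It also respects sums and tensor products, so it extends to summands and then to complexes. This is the classical Brauer quotient [Bro85].

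The construction commutes with inflation and conjugation, so conjugate pairs give the same prime. The underlying complex of vector spaces of $\Psi^Hx$ depends only on the restriction of $x$ to $H$.

### Koszul complexes

These come from [BG25a, §3]. For a finite $G$-set $X$, let $\operatorname{kos}(X)=\Lambda^\bullet(kX)$, with differential given by contraction with the augmentation $kX\to k$.

This complex lies in $\mathcal K(G)$. For $p=2$, the module $\Lambda^i(kX)$ is the permutation module on $i$-element subsets. For $p$ odd, it is a summand of the permutation module on oriented $i$-element subsets. We need three properties.

**(K1)** *If there is a $G$-map $\phi\colon Y\to X$, then $kY\otimes\operatorname{kos}(X)=0$.*

A contraction is $y\otimes\omega\mapsto y\otimes(\phi(y)\wedge\omega)$.

**(K2)** *If $X^H\ne\emptyset$, then $F_H\operatorname{kos}(X)=0$. Otherwise $\mathbf 1$ is a summand of $F_H\operatorname{kos}(X)$.*

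In the first case, apply (K1) to the group $H$ and a fixed point. In the second case, the term of degree $1$ vanishes.

**(K3)** *The complex $\operatorname{kos}(X)$ is the cone of a map $\varepsilon\colon u\to\mathbf 1$, where $u$ lies in degrees $\ge0$ and $u_0=kX$. Given $y\in\mathcal K(G)$ and $d\in\mathbb Z$, for large $m$ every term of $u^{\otimes m}\otimes y$ in degree $\le d$ has the form $kX\otimes M$, with $M$ a summand of a permutation module.*

Take $u=\operatorname{kos}(X)_{\ge1}[-1]$. For large $m$, each summand $u_{i_1}\otimes\dots\otimes u_{i_m}\otimes y_j$ of total degree $\le d$ has some $i_r=0$.

### Four lemmas

The first lemma is a version of the degree argument behind [BG25a, Corollary 3.20].

**Lemma 1.** *Let $y,z\in\mathcal K(G)$, and let $f\colon y\to\mathbf 1$ be a chain map. Suppose that $f_0\colon y_0\to k$ factors through a permutation module $M$ with $z\otimes M=0$. Then $z\otimes f^{\otimes n}=0$ for large $n$.*

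*Proof.* Since $f$ factors through $y_{\ge0}$, we may assume $y=y_{\ge0}$. There is then a triangle $y_0\to y\to y_{\ge1}$. The map $z\otimes f$ vanishes on $z\otimes y_0$, so it factors through $z\otimes y_{\ge1}$.

Applying this to one tensor factor at a time, we see that $z\otimes f^{\otimes n}$ factors through a map $z\otimes(y_{\ge1})^{\otimes n}\to z$. As $z$ is bounded, for large $n$ the source and target have no degree in common. ∎

**Lemma 2.** *Let $W$ be finite, and let $x,y$ be bounded complexes of finite-dimensional $kW$-modules. Suppose that $y$ lies in degrees $\le d$ and that $x_i$ is projective for $i\le d+1$. Then the morphisms $x\to y$ in the homotopy category and in the derived category agree.*

*Proof.* Resolving $x_{\ge d+2}$ and splicing gives a projective resolution of $x$ that agrees with $x$ in degrees $\le d+1$. Chain maps to $y$, and homotopies between them, involve only those degrees. ∎

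The next lemma is a weak and easy form of the main result of [BG23a].

**Lemma 3.** *For $W$ finite, the functor $\mathcal K(W)/\{\text{acyclic complexes}\}\to D^b(kW)$ is fully faithful. Its essential image contains $M\oplus M[1]$ for every $M\in D^b(kW)$.*

*Proof.* Take $X=W$ in (K3). Then $\varepsilon$ is a quasi-isomorphism, and Lemma 2 applies to $u^{\otimes m}\otimes x$ and $y$ for large $m$. So after precomposition with $\varepsilon^{\otimes m}\otimes x$, any derived morphism $x\to y$ becomes a chain map, and any chain map that vanishes in $D^b(kW)$ becomes null-homotopic. This proves full faithfulness.

Let $S$ be a Sylow $p$-subgroup. Every module is a summand of one induced from $S$, and such an induced module is an iterated extension of copies of $k(W/S)$. Hence each $M\in D^b(kW)$ is a summand of an object $M\oplus M'$ in the image. The cone of $0\oplus\mathrm{id}_{M'}$ is $M\oplus M[1]$. ∎

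The last lemma is Balmer's surjectivity argument [Bal18], applied at one prime.

**Lemma 4.** *Let $F\colon\mathcal K\to\mathcal L$ be a tt-functor between essentially small tt-categories, with $\mathcal K$ rigid. Let $\mathcal P$ be a prime of $\mathcal K$, and let $z\notin\mathcal P$. Suppose that every $f\colon y\to\mathbf 1$ with $Ff=0$ satisfies $z\otimes f^{\otimes n}=0$ in $\mathcal K/\mathcal P$ for some $n$. Then $\mathcal P=F^{-1}(\mathfrak q)$ for some prime $\mathfrak q$ of $\mathcal L$.*

*Proof.* By [Bal05, Lemma 2.2], it suffices to show that the ideal generated by $F(\mathcal P)$ contains no $Fs$ with $s\notin\mathcal P$. Suppose that it does. Then $Fs$ lies in the ideal generated by $Fx$ for a single $x\in\mathcal P$.

Let $\xi\colon w\to\mathbf 1$ be the fibre of the coevaluation $\mathbf 1\to x\otimes x^\vee$. Then $\xi$ is invertible in $\mathcal K/\mathcal P$, and $\xi\otimes x=0$ by the triangle identity.

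The objects $b\in\mathcal L$ with $(F\xi)^{\otimes m}\otimes b=0$ for some $m$ form an ideal, since exponents add in exact triangles. This ideal contains $Fx$, hence $Fs$. So $F$ kills $f=\xi^{\otimes m}\otimes\mathrm{ev}_s$ for some $m$.

The hypothesis and the invertibility of $\xi$ give $z\otimes\mathrm{ev}_s^{\otimes n}=0$ in $\mathcal K/\mathcal P$. Under duality, this map corresponds to the identity of $z\otimes s^{\otimes n}$. Thus $z\otimes s^{\otimes n}\in\mathcal P$, a contradiction. ∎

## 3. Proof of Theorem A

In characteristic zero, Maschke's theorem makes every object a sum of shifted modules. Moreover, $\mathbf 1$ is a summand of $M\otimes M^\vee$ for every module $M\ne0$. So zero is the only proper ideal, and it is prime. We return to characteristic $p$.

### 3.1. Existence for finite $G$

Let $\mathcal P$ be a prime. For a Sylow $p$-subgroup $S$, the unit is a summand of $k(G/S)$, so $\operatorname{kos}(G/S)=0$ by (K1). We may therefore choose a $p$-subgroup $H$ that is **minimal** with $\operatorname{kos}(G/H)\in\mathcal P$. Put $W=W_H$ and
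$$z=\bigotimes_{L\lneq H}\operatorname{kos}(G/L).$$
Then $z\notin\mathcal P$ by minimality, and $z\otimes k(G/L)=0$ for all $L\lneq H$ by (K1).

Call a module $M$ *small* if it is a summand of a finite sum of modules $k(G/L)$ with $L\le H$. A small module has the following properties.

1. The $kW$-module $\Psi^HM$ is projective.
2. Every $W$-map $\Psi^HM\to k$ lifts to a $G$-map $M\to k$.
3. Every $G$-map $M\to k$ killed by $\Psi^H$ factors through a finite sum of modules $k(G/L)$ with $L\lneq H$.

It suffices to check these for $M=k(G/L)$. If $L\lneq H$, then $\Psi^HM=0$. If $L=H$, then $\Psi^HM=kW$, and $\Psi^H$ identifies the two one-dimensional spaces of maps to $k$, each spanned by the augmentation.

We now verify the hypothesis of Lemma 4 for $F_H$. Let $f\colon y\to\mathbf 1$ satisfy $F_Hf=0$. The map $\varepsilon$ of (K3), for $X=G/H$, is invertible modulo $\mathcal P$. Replacing $f$ by $\varepsilon^{\otimes m}\otimes f$, we may therefore assume that $y_i$ is small for all $i\le1$.

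By (1) and Lemma 2, the map $\Psi^Hf$ is null-homotopic. That is,
$$\Psi^Hf_0=h\circ\Psi^H(d\colon y_0\to y_{-1})$$
for some $W$-map $h\colon\Psi^Hy_{-1}\to k$. Lift $h$ to $\tilde h$ by (2), and replace $f$ by the homotopic map $f-\tilde hd$.

Now $\Psi^Hf_0=0$. By (3) and Lemma 1, we get $z\otimes f^{\otimes n}=0$ for large $n$. Lemma 4 gives $\mathcal P=\mathcal P(H,\mathfrak q)$ for some $\mathfrak q$.

### 3.2. Uniqueness for finite $G$

By (K2), $\operatorname{kos}(G/L)\in\mathcal P(H,\mathfrak q)$ exactly when $H$ is conjugate to a subgroup of $L$. So the prime determines $H$ up to conjugacy. It remains to recover $\mathfrak q$ once $H$ is fixed.

Let $N=N_G(H)$, and consider the $N$-set $Z=(G/H)\smallsetminus(N/H)$. It has no $H$-fixed point. Given $M\in D^b(kW_H)$, use Lemma 3 to choose $y\in\mathcal K(W_H)$ with image $M\oplus M[1]$. Inflate $y$ to $N$ and set
$$t=\operatorname{kos}(Z)\otimes y,\qquad x=\operatorname{Ind}_N^Gt.$$

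By taking fixed basis elements, we see that $\Psi^Hx$ is a direct sum of complexes indexed by the $H$-fixed cosets $gN$. These are the cosets with $H^g=g^{-1}Hg\le N$, and the summand for $gN$ has underlying complex $\Psi^{H^g}t$. The summand for the coset $N$ is $W_H$-stable, and so is the sum of the others.

If $g\notin N$, then $H^g$ fixes the point $g^{-1}H\in Z$. So the other summands are acyclic by (K2), and
$$F_Hx\cong F_H\operatorname{kos}(Z)\otimes(M\oplus M[1]).$$
By (K2) again, the first factor has $\mathbf 1$ as a summand. Hence $M\in\mathfrak q$ if and only if $x\in\mathcal P(H,\mathfrak q)$. Since $x$ does not depend on $\mathfrak q$, this recovers $\mathfrak q$.

### 3.3. Profinite $G$

As in [BG25b], we finish by compactness. Let $U$ range over the open normal subgroups of $G$, so that $\mathcal K(G)=\bigcup_U\mathcal K(G/U)$.

A pair $(H,\mathfrak q)$ gives a pair $(H_U,\mathfrak q_U)$ for $G/U$. Here $H_U=HU/U$, with Weyl group $W_U$, and $\mathfrak q_U$ is the preimage of $\mathfrak q$ under $D^b(kW_U)\to D^b(kW_H)$. Since fixed points commute with inflation,
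$$\mathcal P(H,\mathfrak q)\cap\mathcal K(G/U)=\mathcal P(H_U,\mathfrak q_U).$$

*Pairs for $G$ are the same as compatible families of pairs for the groups $G/U$.* Indeed, a compatible family $(H_U)$ is the same as a closed pro-$p$-subgroup $H$. An element normalizes $H$ exactly when it normalizes every $HU$, so $W_H=\varprojlim W_U$.

The maps $W_H\to W_U$ need not be onto. However, $W_H$ and $W_{U'}$ have the same image in $W_U$ for all sufficiently small $U'$. So the category of finite-dimensional discrete $kW_H$-modules is the filtered colimit of those for the $W_U$. The same holds for bounded derived categories, whose objects, morphisms and relations involve finitely many modules and maps. A prime of the colimit is a compatible family of primes, which proves the italicized assertion.

Now let $\mathcal P$ be a prime of $\mathcal K(G)$. Let $E_U$ be the set of pairs for $G/U$ that give $\mathcal P\cap\mathcal K(G/U)$. By §§3.1–3.2, each $E_U$ is a single $G/U$-orbit. The pairs that give $\mathcal P$ form $\varprojlim E_U$, which is nonempty because each $E_U$ is finite and nonempty.

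For two elements $(a_U)$ and $(b_U)$ of this limit, the sets $\{g\in G: ga_U=b_U\}$ form a filtered family of nonempty closed sets. They have a common element, so the two pairs are conjugate. ∎

## 4. Proof of Theorem B

Recall that $\operatorname{supp}x=\{\mathcal P:x\notin\mathcal P\}$. Closed sets are the intersections of supports, and Thomason sets are the unions of supports. In a rigid category, Thomason sets classify ideals [Bal05]. So it suffices to find the points and the supports.

Let $G$ be $\hat{\mathbb Z}$ or $\mathbb Z_p$. Its closed pro-$p$-subgroups are $H_n=p^n\mathbb Z_p$ and $H_\infty=0$. The cohomology of $G/H_n$ has one homogeneous prime for $n=0,\infty$, and two otherwise.

The zero ideal of $D^b(k(G/H_n))$ is prime. The perfect complexes form a prime of $D^b(kC_p)$, since the nonprojective indecomposable modules have dimension prime to $p$. Restriction pulls this back to a nonzero prime of $D^b(k(G/H_n))$ when $0<n<\infty$. By Theorem A, the distinct points are therefore
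$$\mathfrak m_n=\{x:\Psi^{H_n}x\text{ is acyclic}\},\qquad 
\mathfrak p_n=\{x:\Psi^{H_n}x\text{ is perfect over }H_{n-1}/H_n\}.$$
List them as $\mathfrak m_0,\mathfrak p_1,\mathfrak m_1,\dots,\mathfrak m_\infty$, and use interval notation for this order. Supports satisfy two constraints.

*A support containing $\mathfrak p_n$ contains $\mathfrak m_{n-1}$ and $\mathfrak m_n$.* Clearly $\mathfrak m_n\subseteq\mathfrak p_n$. Now let $x\in\mathfrak m_{n-1}$, and let $y$ be the restriction of $\Psi^{H_n}x$ to $C=H_{n-1}/H_n$. Its terms are sums of copies of $k$ and $kC$.

Cancel nonzero components $k\to k$ of the differential until none remain. This preserves the homotopy type of $y$ and makes the differential of $\Psi^Cy$ zero. Since $\Psi^Cy\simeq\Psi^{H_{n-1}}x$ is acyclic, only free summands remain. So $x\in\mathfrak p_n$.

*A support contains all or none of $[\mathfrak m_r,\mathfrak m_\infty]$, for some finite $r$.* Choose $r$ such that $H_r$ acts trivially on $x$. Then $x$ belongs to any given prime in this interval exactly when $x$ is acyclic.

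Conversely, put $X_n=G/p^nG$ and $R_n=kX_n$. The formulas for the primes and (K2) give
$$\operatorname{supp}R_n=[\mathfrak m_n,\mathfrak m_\infty],\qquad 
\operatorname{supp}\operatorname{kos}(X_{n+1})=[\mathfrak m_0,\mathfrak m_n].\tag{$*$}$$
Finite sums of tensor products of these objects realize every subset that satisfies the two constraints. Taking intersections and unions gives the stated closed sets and Thomason sets.

Finally, the space is countable and every subset of $\{\mathfrak m_n:n<\infty\}$ is Thomason. So there are continuum many ideals. ∎

## 5. Proof of Theorem C

### 5.1. General facts

Write $\operatorname{Loc}_\otimes$ for the localizing ideal generated by a family of objects. We use the following facts about a rigidly-compactly generated tt-category $\mathcal T$.

* **Idempotents** [BF11, Nee92]. A Thomason set $Y$ gives a triangle $e_Y\to\mathbf 1\to f_Y$, compatible with coproduct-preserving tt-functors. Any family of compact objects whose supports have union $Y$ generates $\operatorname{Loc}_\otimes(e_Y)$. The quotient by this ideal is $f_Y\otimes\mathcal T$, and its compact part is the idempotent completion of the corresponding quotient of $\mathcal T^c$.

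* **Points** [BF11, BHS23]. If Thomason sets $Y\subset Y'$ differ by one point $\mathcal P$, then $g(\mathcal P)=\operatorname{cone}(e_Y\to e_{Y'})$ depends only on $\mathcal P$. The spectrum is weakly noetherian if every point arises in this way.

* **Stratification** [BHS23, Theorems 4.1 and 9.11]. If the spectrum is weakly noetherian, stratification follows from two conditions:

  (L) $\mathbf 1\in\operatorname{Loc}_\otimes(g(\mathcal P):\mathcal P\in\operatorname{Spc}\mathcal T^c)$;

  (M) if $t\otimes g(\mathcal P)\ne0$, then $g(\mathcal P)\in\operatorname{Loc}_\otimes(t)$.

  If, in addition, the generalizations of each point form a noetherian space, then smashing ideals are generated by compact objects.

* **Adjoints** [BDS16]. A coproduct-preserving tt-functor $F\colon\mathcal T\to D(k)$ has a coproduct-preserving right adjoint $F_*$, and $t\otimes F_*k\cong F_*Ft$.

We also use the standard Morita description of $\mathcal T(G)$ [BG23b]. It is the derived category of contravariant $k$-linear functors on finite permutation modules, and the homology of $t$ is $\pi_it=\operatorname{Hom}(-[i],t)$. The matrix definition of $\Psi^H$ applies to infinite discrete $G$-sets, so $\Psi^H$ extends to $\mathcal T(G)$.

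In our case each point has finitely many generalizations. It therefore suffices to prove weak noetherianity, (L) and (M). We treat characteristic zero at the end.

### 5.2. Condition (L)

Let $G$ be $\hat{\mathbb Z}$ or $\mathbb Z_p$. The finite initial segments $Y_j$ of the sequence $\mathfrak m_0,\mathfrak m_1,\mathfrak p_1,\mathfrak m_2,\mathfrak p_2,\dots$ are Thomason. Their union $Y$ is the complement of $\mathfrak m_\infty$. So the spectrum is weakly noetherian.

By induction, the localizing ideal generated by the $g(\mathcal P)$ contains every $e_{Y_j}$, hence $e_Y$. It also contains $f_Y=g(\mathfrak m_\infty)$. So it contains $\mathbf 1$.

### 5.3. Condition (M) for $G=\mathbb Z_p$

We use the familiar field-object argument [HPS97]. Call $A$ *field-like* if every $t\otimes A$ is a direct sum of shifts of $A$. If $g(\mathcal P)\in\operatorname{Loc}_\otimes(A)$ for such an $A$, then (M) holds at $\mathcal P$. Indeed, $t\otimes g(\mathcal P)\ne0$ forces $t\otimes A\ne0$, so $A\in\operatorname{Loc}_\otimes(t)$.

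Every object $F_*k$ as in §5.1 is field-like. By the projection formula, induction from an open subgroup preserves field-like objects.

**The point $\mathfrak m_n$, for $n<\infty$.** Put $H=H_n$, and let $S=F_*k$ for $F=\Psi^H\colon\mathcal T(H)\to D(k)$. By adjunction, the homology of $S$ is concentrated in degree zero. There it is the functor with value $k$ on the trivial module and value zero on $k(H/L)$ for every proper open subgroup $L$.

The bounded complex $z=\operatorname{Res}_H\operatorname{kos}(X_{n+1})$ is contractible over every such $L$, by (K1). So it has finitely many nonzero homology functors, each a finite sum of copies of $\pi_0S$. Hence $z$ lies in the thick subcategory generated by $S$.

It follows that $\operatorname{Ind}_H^Gz\cong R_n\otimes\operatorname{kos}(X_{n+1})$ lies in $\operatorname{Loc}_\otimes(\operatorname{Ind}_H^GS)$. This compact object has support $\{\mathfrak m_n\}$ by $(*)$, so $g(\mathfrak m_n)$ lies there too. Since $\operatorname{Ind}_H^GS$ is field-like, (M) follows.

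**The point $\mathfrak m_\infty$.** View $R_n$ as the functions on $X_n$, so that $R_n\subset R_{n+1}$. Put $A=\operatorname{hocolim}R_n$. For a finite permutation module $R$, evaluation at $0$ gives $\operatorname{Hom}_G(R,R_n)\cong\operatorname{Hom}_k(R,k)$ for large $n$. So $A\cong F_*k$ for the forgetful functor $F$, and $A$ is field-like.

Let $\gamma$ be a topological generator of $G$, and consider the complexes
$$x_n=(k\hookrightarrow R_n\xrightarrow{\gamma-1}R_n)$$
in degrees $0,-1,-2$. Summation $R_{n+1}\to k$ vanishes on $R_n$. So the inclusion $x_n\to x_{n+1}$ factors through the acyclic complex $k\to R_{n+1}\to R_{n+1}\to k$.

The object $g=g(\mathfrak m_\infty)$ kills acyclic compact objects, so $g\otimes\operatorname{hocolim}x_n=0$. The mapping telescope of the $x_n$ has a degreewise split filtration with layers equivalent to $\mathbf 1$, $A[-1]$ and $A[-2]$. Hence $g\in\operatorname{Loc}_\otimes(A)$, and (M) follows.

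**The point $\mathfrak p_n$.** Put $\Gamma=G/H_n$ and $g=g(\mathfrak p_n)$. By $(*)$, the category $g\otimes\mathcal T(G)$ is obtained by killing $R_n$ and $\operatorname{kos}(X_n)$. In particular, $g$ is inflated from $\Gamma$.

The generators $g\otimes R_i$ vanish for $i\ge n$ and are inflated for $i<n$. Since inflation is fully faithful,
$$g\otimes\mathcal T(G)\simeq\mathcal T(\Gamma)/\operatorname{Loc}_\otimes(k\Gamma,\operatorname{kos}(\Gamma)).$$

If $x\in\mathcal K(\Gamma)$ is acyclic, then $x\otimes k\Gamma=0$. Lemma 1 then gives $x\otimes\varepsilon^{\otimes m}=0$ for large $m$, where $\varepsilon$ is the map of (K3) for $X=\Gamma$. So $\operatorname{kos}(\Gamma)$ generates the ideal of acyclic complexes.

The functor in Lemma 3 is an equivalence for $\Gamma$, since $k$ is the only simple module. Thus the compact part of $g\otimes\mathcal T(G)$ is $D^b(k\Gamma)/D^{\mathrm{perf}}(k\Gamma)$. This is the stable module category of $\Gamma$ [Ric89]; compare [BG26]. It has one prime, so each nonzero object generates its unit $g$ as an ideal.

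It remains to show that every nonzero $t\in g\otimes\mathcal T(G)$ has a nonzero summand that is compact in this category. This is a standard consequence of finite representation type. Let $b$ be the sum of the finitely many indecomposable compact objects, and put $\Lambda=\operatorname{End}(b)$.

The maps $c\to t$ with $c$ compact form a filtered category. So $\operatorname{Hom}(b,t)$ is a filtered colimit of the projective $\Lambda$-modules $\operatorname{Hom}(b,c)$, and is flat. Over a finite-dimensional algebra, every flat module is a direct sum of finitely generated projectives [Bas60].

By Yoneda, there is therefore a map $\bigoplus c_j\to t$, with each $c_j$ compact, that induces an isomorphism on $\operatorname{Hom}(b,-)$. It then does so on $\operatorname{Hom}(c,-)$ for every compact $c$, so it is an isomorphism. This proves (M).

### 5.4. Condition (M) for $\hat{\mathbb Z}$, and characteristic zero

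Write $\hat{\mathbb Z}=\mathbb Z_p\times B$. For $t\in\mathcal T(\hat{\mathbb Z})$, let $t^\flat$ be obtained by restricting to $\mathbb Z_p$ and inflating back.

Let $M$ be the module of locally constant functions $B\to k$. By Maschke's theorem, $M$ is a direct sum of summands of finite permutation modules, and $\mathbf 1$ is one of them. The formula $\varphi\mapsto(b\mapsto b^{-1}\varphi(b))$ gives an isomorphism $M\otimes t\cong M\otimes t^\flat$. Hence
$$\operatorname{Loc}_\otimes(t)=\operatorname{Loc}_\otimes(t^\flat).$$

By $(*)$, each $g(\mathcal P)$ is inflated from its counterpart for $\mathbb Z_p$. If $t\otimes g(\mathcal P)\ne0$, then $t^\flat\otimes g(\mathcal P)\ne0$. By §5.3, we get $g(\mathcal P)\in\operatorname{Loc}_\otimes(t^\flat)=\operatorname{Loc}_\otimes(t)$.

In characteristic zero, use the same isomorphism with $B=\hat{\mathbb Z}$. Then $t^\flat$ is a sum of shifts of $\mathbf 1$, so every nonzero object generates $\mathcal T(\hat{\mathbb Z})$ as a localizing ideal. The spectrum is a point by Theorem A, and the result follows. ∎
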